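\documentclass[a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Alg}{\mathbb{A}}
\newcommand{\RC}{{\R_{\mathbf{C}}}}
\newcommand{\RH}{{\R_{\mathbf{H}}}}
\newcommand{\RD}{{\R_{\mathbf{D}}}}
\newcommand{\HAH}{\mathrm{HAH}}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\LC}{\mathrm{LC}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\cube}{\operatorname{cube}}
\newcommand{\sem}[1]{[\![#1]\!]}
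\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\fa}[1]{\forall(#1).\,}
\newcommand{\ex}[1]{\exists(#1).\,}

\title{Existence theorems for Cauchy complete reals\\ without countable choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Without countable choice, the reals for which a locator exists satisfy
  the fundamental theorem of algebra, but need not be Cauchy complete.
  We show that no construction of the reals can provably have both
  properties. In particular, the theorem is unprovable for the HoTT book
  reals. More generally, a $\forall\exists$ statement of analysis is
  valid for the HoTT book reals in all Grothendieck toposes iff it is
  valid for the Dedekind reals, iff its solutions can be chosen locally
  continuously. For equations, we also translate proofs in higher-order
  arithmetic between the two kinds of reals. The resulting theory is
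  undecidable, already for sentences $\forall x\,\exists y.\,p(x,y)=0$
  with $p$ a polynomial, although these sentences are decidable for reals
  with locators.
\end{abstract}

\section{Introduction}

Many existence theorems of analysis are proved by making an infinite
sequence of discrete observations of some real numbers. In the absence of
countable choice, such observations have to be supplied.
Booij~\cite{booij:locators} supplies them by a \emph{locator}, which
selects one of $q<x$ and $x<r$ for each pair of rationals $q<r$. The reals
for which a locator exists are the Cauchy reals $\RC$. They satisfy an
exact intermediate value theorem~\cite{booij:locators} and, as Ruitenburg
showed~\cite{ruitenburg}, the fundamental theorem of algebra. But
Lubarsky~\cite{lubarsky} showed that they need not be Cauchy complete.
The Dedekind reals $\RD$ have the opposite defect: they are complete, but
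a pair of them, regarded as a complex number, need not have a square
root~\cite{fourman:hyland,richman}.

Between the two lies the least Cauchy complete field $\RH$. It was
introduced by Escard\'o and Simpson~\cite{escardo:simpson}, and it
coincides with the higher inductive-inductive type of reals in the HoTT
book~\cite{hottbook,booij:hott}. Since its elements are generated from the
rationals by limits, one may hope that it combines completeness with the
existence theorems of $\RC$. The usual counterexamples for $\RD$ leave
this hope intact, because they use sheaves on locally connected spaces,
where $\RH=\RC$.

\medskip

We show that completion loses \emph{every} existence theorem that
distinguishes $\RC$ from $\RD$, in the following sense. Consider a
statement $\forall x.\,A(x)\Rightarrow\exists y.\,B(x,y)$, where $x$ and
$y$ are sequences of reals and $A$ and $B$ describe $G_\delta$ sets. It
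holds for $\RH$ in all Grothendieck toposes exactly when it does so for
$\RD$, namely when $y$ can be chosen continuously near each $x$
(Theorem~\ref{thm:main}). It follows that univalent type theory is
consistent with the claim that \emph{no} Cauchy complete archimedean field
satisfies the fundamental theorem of algebra (Theorem~\ref{thm:fta}).

For statements $\forall x\,\exists y.\,t(x,y)=0$ we obtain the same
equivalence for provability in intuitionistic higher-order arithmetic.
The axiom $\RH=\RD$ is conservative for such statements, and a proof for
either field yields a proof for every Cauchy complete field
(Theorem~\ref{thm:transfer}).

Lombardi and Mahboubi~\cite[Section~C.5]{lombardi:mahboubi} seek an
analogue of Tarski's theory of real closed fields for the reals without
dependent choice, and point to the lack of a criterion for an existence
statement to be constructively valid. We show that there is no
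algorithmic criterion, for $\RD$ or for $\RH$, even for a single
polynomial equation (Theorem~\ref{thm:undecidable}). For reals with
locators there is one (Theorem~\ref{thm:decidable}).

Several ingredients are not new. The relation between $\RD$ and local
continuity in parameters is folklore, going back
to~\cite{fourman:hyland}. Our first model is built from a space of
Dowker~\cite{dowker}. Undecidability is by reduction from a theorem of
\v{C}adek et al.~\cite{cadek}. Theorem~\ref{thm:decidable} is a
choice-free counterpart of results of Scowcroft~\cite{scowcroft}, and is
included to make the comparison exact.

\medskip

Section~\ref{sec:prelim} fixes the theories and the class of statements.
In Section~\ref{sec:limits} we construct a model in which every real is a
limit of reals with locators, and deduce the classification. We translate
proofs in Section~\ref{sec:transfer}, and treat decidability in
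Section~\ref{sec:decision}.

\section{Preliminaries}\label{sec:prelim}

We consider intuitionistic higher-order arithmetic $\HAH$, which is the
logic of elementary toposes with natural numbers, the set theory IZF, and
univalent type theory (UTT) with propositional resizing. None of them
includes a choice axiom. In UTT, $\exists$ and $\lor$ are truncated.

Sheaves on a topological space model all three theories:
see~\cite{grayson} for IZF and~\cite{shulman} for UTT, the latter assuming
inaccessible cardinals. Our statements concern only sets, so in each case
they are evaluated in the ordinary sheaf topos. We reason about models in
ZFC, and $\R$ without a subscript is the classical real line. The size
$\abs{x}$ of a finite tuple is its maximum norm.

\subsection{Fields of reals}

\begin{definition}
  A \emph{field of reals} is a subset $F\subseteq\RD$ that contains $\Q$
  and is closed under $+$, $-$, $\cdot$, $\max$ and reciprocals of
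  elements apart from $0$. It is \emph{Cauchy complete} if $x\in F$
  whenever there is a sequence $x_n\in F$ with $\abs{x-x_n}\le2^{-n}$. We
  write $\RH$ for the least Cauchy complete field of reals.
\end{definition}

Every archimedean ordered field is isomorphic to a field of
reals~\cite[Section~11.2]{hottbook}. Given resizing, $\RH$ has the
universal property of the HoTT book reals~\cite{booij:hott}, and it is in
this form that we use that type.

A \emph{locator} for $x:\RD$ is an element of
$\Pi(q,r:\Q).\,q<r\to(q<x)+(x<r)$. We use two facts
from~\cite[Section~3]{booij:locators}. Locators for $x$ and rational
sequences converging to $x$ with a modulus can be computed from each
other. And the limit of a sequence that is equipped with locators and a
modulus has a locator. We call $x$ \emph{Cauchy} if there exists a locator
for it. Thus $\RC$ is contained in every Cauchy complete field of reals.

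\begin{definition}
  The principle $\LC$ says that every real is a limit of Cauchy reals:
  \[
    \fa{x:\RD}\ex{u:\N\to\RC}\fa{n:\N}\abs{x-u_n}\le2^{-n}.
  \]
\end{definition}

Each $u_n$ merely admits a locator; no sequence of locators is given.
Under $\LC$, the only Cauchy complete field of reals is $\RD$.

\subsection{Problems}

Tuples of reals are indexed by a finite set or by $\N$.

\begin{definition}
  A \emph{box} is a finite conjunction of inequalities $q<x_i$ and
  $x_i<r$ with $q,r$ rational. An \emph{open condition} is a countable
  disjunction of boxes. A \emph{condition} is a countable conjunction of
  implications between open conditions. We write $\sem{A}\subseteq\R^I$
  for the set of classical solutions of a condition $A$.
\end{definition}

The sets $\sem{A}$ are the $G_\delta$ sets, so they include a copy of
every Polish space. When the lists of boxes are primitive recursive, a
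condition is a formula of $\HAH$.

\begin{definition}
  A \emph{problem} consists of conditions $A(x)$ and $B(x,y)$. A field of
  reals $F$ \emph{solves} it if
  \[
    \fa{x:F^I}A(x)\Rightarrow\ex{y:F^J}B(x,y).
  \]
  The problem is \emph{locally solvable at $p\in\sem{A}$} if there are an
  open neighbourhood $V$ of $p$ in $\sem{A}$ and a continuous
  $s:V\to\R^J$ whose graph lies in $\sem{B}$. It is \emph{locally
  solvable} if this holds at every such $p$.
\end{definition}

\begin{example}
  A \emph{term} is built from variables and rationals by $+$, $-$,
  $\cdot$ and $\max$. For a term $t$, the statement $t>0$ is an open
  condition, so $t\le0$ and $t=0$ are conditions. Hence
  \[
    E_t(F)\coloneqq\fa{x:F^k}\ex{y:F^m}t(x,y)=0
  \]
  says that $F$ solves a certain problem. Disjunctions in the conclusion
  of a problem can be expressed by an extra unknown with values in
  $\{0,1\}$.
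\end{example}

\subsection{Reals in sheaves}

In $\Sh(W)$, the sections of $\RD^I$ over an open set are the continuous
maps from it to $\R^I$~\cite{fourman:hyland}. A condition holds over an
open set iff it holds at each of its points. An existential statement
holds iff it has a witness near each point.

A condition $A$ also defines a countably presented sublocale of $\R^I$,
and countably presented locales are spatial~\cite{heckmann}. So in any
Grothendieck topos $\mathcal E$, tuples of Dedekind reals satisfying $A$
correspond to geometric morphisms $\mathcal E\to\Sh(\sem{A})$;
see~\cite[Section~D4.7]{johnstone}.

\begin{lemma}\label{lem:zerodim}
  If $W$ has a countable base of clopen sets, then $\Sh(W)$ satisfies
  countable choice. In particular, all its Dedekind reals are Cauchy.
\end{lemma}
\begin{proof}
  An open cover of an open set has a countable clopen refinement, which
  can be made disjoint. So a sheaf that has sections near every point of
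  an open set has a section over that set. Apply this to each member of a
  countable family, such as the sheaves $(q<x)+(x<r)$.
\end{proof}

\section{Limits of reals with locators}\label{sec:limits}

We first sketch the argument for square roots. The identity function on
the complex plane has no continuous square root near $0$, but its
coordinates do not belong to $\RH$. We therefore replace the plane by a
space over it that is \emph{locally} zero-dimensional, so that all reals
become Cauchy, but on which any \emph{globally} defined function still
determines a continuous function on the plane. We then add one point over
$0$, each of whose neighbourhoods is large enough for this second
property to apply. A real function can be approximated by functions that
are constant near the new point, and these are Cauchy. So the coordinates
now belong to $\RH$, while a square root near the new point would still
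give one near $0$.

\subsection{The space}

Fix distinct cosets $D_\alpha$ of $\Q$ in $\R$, for $\alpha<\omega_1$. For
$x\in\R^I$, let $\rk(x)$ be the least $\alpha$ such that no coordinate of
$x$ lies in any $D_\beta$ with $\beta\ge\alpha$. This is a countable
ordinal, since $I$ is countable. Ordinals carry the order topology.

\begin{definition}
  For $P\subseteq\R^I$ and $p\in P$, define the subspace
  \[
    Z(P,p)\coloneqq
    \{\,(\alpha,x)\in\omega_1\times P \mid \rk(x)\le\alpha\,\}
    \cup\{(\omega_1,p)\}
  \]
  of $(\omega_1+1)\times P$. We call $(\omega_1,p)$ its \emph{apex}. Let
  $Z$ be the disjoint sum of all the spaces $Z(P,p)$.
\end{definition}

For $P=[0,1]$, the part below the apex is essentially Dowker's example of
a space with a clopen base and positive covering
dimension~\cite{dowker}, \cite[Example~6.2.20]{engelking}.

\begin{lemma}\label{lem:lc}
  Every continuous real function on an open subset of $Z(P,p)$ is, over
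  its whole domain, a limit of Cauchy reals. Hence $\LC$ holds in
  $\Sh(Z)$.
\end{lemma}
\begin{proof}
  For $\alpha<\omega_1$, the points with first coordinate at most $\alpha$
  form an open set. It is a subspace of
  $(\alpha+1)\times(\R\setminus D_\alpha)^I$, so it has a countable clopen
  base. By Lemma~\ref{lem:zerodim}, every real is Cauchy away from the
  apex.

  It remains to consider a function $f$ whose domain contains the apex.
  Let $c$ be its value there, and put
  \[
    f_n\coloneqq f-\max\bigl(-2^{-n},\min(f-c,2^{-n})\bigr).
  \]
  Then $\abs{f-f_n}\le2^{-n}$. On the neighbourhood $\abs{f-c}<2^{-n}$ of
  the apex, $f_n$ is the constant $c$, which has a locator. Away from the
  apex it is Cauchy by the first paragraph. Being Cauchy is a local
  property, so each $f_n$ is Cauchy over the whole domain of $f$.
\end{proof}

\begin{lemma}\label{lem:descent}
  Let $h$ be a continuous map from a neighbourhood of the apex of $Z(P,p)$
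  to $\R^J$. There are an open neighbourhood $V$ of $p$ in $P$ and a
  continuous $s:V\to\R^J$ such that, for each $x\in V$, we have
  $h(\alpha,x)=s(x)$ for all sufficiently large $\alpha<\omega_1$.
\end{lemma}
\begin{proof}
  Choose $\beta<\omega_1$ and $V$ so that $h$ is defined at all points of
  $Z(P,p)$ in $(\beta,\omega_1]\times V$. For $x\in V$, the map
  $\alpha\mapsto h(\alpha,x)$ is continuous on a final segment of
  $\omega_1$. Each of its countably many coordinates is eventually
  constant~\cite[Example~3.1.27]{engelking}, so the map has an eventual
  value $s(x)$.

  If $x_n\to x$ in $V$, a single countable $\alpha$ is large enough for
  $x$ and for all the $x_n$. Then
  $s(x_n)=h(\alpha,x_n)\to h(\alpha,x)=s(x)$. As $V$ is metrizable, $s$ is
  continuous.
\end{proof}

\subsection{Classifying problems}

To see that continuous solutions stay inside a given complete field, we
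approximate them using the field operations.

\begin{lemma}\label{lem:approx}
  Let $V\subseteq\R^I$, let $g:V\to\R$ be continuous, and let
  $\varepsilon>0$. There is a continuous $h:V\to\R$ with
  $\abs{g-h}\le\varepsilon$ that is locally a quotient of two terms with
  positive denominator.
\end{lemma}
\begin{proof}
  Cover $V$ by boxes $U_0,U_1,\ldots$ for which there are rationals $c_i$
  with $\abs{g-c_i}<\varepsilon$ on $U_i\cap V$. Take terms $b_i$ with
  values in $[0,1]$ that are positive exactly on $U_i$, and put
  $\psi_i\coloneqq\max(0,\,b_i-i\sum_{j<i}b_j)$. Near a point where some
  $b_j$ is positive, all but finitely many $\psi_i$ vanish. For the least
  such $j$, the value of $\psi_j$ at that point is positive. So we can
  take $h\coloneqq\sum_i c_i\psi_i/\sum_i\psi_i$.
\end{proof}

\begin{theorem}\label{thm:main}
  The following are equivalent for any problem $(A,B)$:
  \begin{enumerate}
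  \item It is locally solvable.
  \item In every Grothendieck topos, every Cauchy complete field of reals
    solves it.
  \item In every Grothendieck topos, $\RH$ solves it.
  \item In every Grothendieck topos, $\RD$ solves it.
  \item In $\Sh(Z)$, there exists a Cauchy complete field of reals that
    solves it.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Item~2 implies items~3 and~4, each of which implies item~5.

  Assume item~5. By Lemma~\ref{lem:lc}, the field in question is $\RD$.
  Let $p\in P\coloneqq\sem{A}$. The projection $Z(P,p)\to P$ is a tuple of
  reals satisfying $A$. So near the apex there is a continuous $h$ with
  $(x,h(\alpha,x))\in\sem{B}$ at every point $(\alpha,x)$.
  Lemma~\ref{lem:descent} turns $h$ into a local solution at $p$. This
  gives item~1.

  Assume item~1. Slices of Grothendieck toposes are Grothendieck toposes,
  so it suffices to consider a Cauchy complete field $F$ and a tuple
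  $x:F^I$ satisfying $A$ that are defined globally in a topos
  $\mathcal E$. Regard $x$ as a geometric morphism
  $\mathcal E\to\Sh(\sem{A})$. The domains of local solutions cover
  $\sem{A}$, so after passing to a cover in $\mathcal E$ we may assume
  that $x$ factors through the domain $V$ of a local solution $s$.
  Composing with the graph of $s$ gives a tuple $y=s(x)$ of Dedekind reals
  with $B(x,y)$.

  Fix $j\in J$, and take $h_n$ within $2^{-n}$ of $s_j$ as in
  Lemma~\ref{lem:approx}. The reals $h_n(x)$ form a sequence in
  $\mathcal E$ with $\abs{y_j-h_n(x)}\le2^{-n}$. Each $h_n(x)$ is locally
  obtained from coordinates of $x$ by the operations of $F$, so it belongs
  to $F$. By completeness $y_j\in F$. This gives item~2.
\end{proof}

A failure of local solvability gives more than unprovability.

\begin{corollary}\label{cor:negation}
  If a problem is not locally solvable, then sheaves on some topological
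  space satisfy the statement that no Cauchy complete field of reals
  solves it.
\end{corollary}
\begin{proof}
  Suppose $(A,B)$ is not locally solvable at $p\in P\coloneqq\sem{A}$, and
  consider the power $Z(P,p)^\N$. Suppose that a Cauchy complete field $F$
  solves the problem over a nonempty open set. That set contains a point
  $w$ such that some $w_j$ is the apex. Let $x$ be the $j$th projection
  followed by $Z(P,p)\to P$.

  The approximations of Lemma~\ref{lem:lc} and their local locators pull
  back along the $j$th projection, so the coordinates of $x$ belong to
  $F$. Hence near $w$ there is a continuous $y$ with $B(x,y)$. Restrict
  $y$ to the copy of $Z(P,p)$ through $w$ in direction $j$.
  Lemma~\ref{lem:descent} then gives a local solution at $p$, a
  contradiction.
\end{proof}

\subsection{Roots of polynomials}

\begin{theorem}\label{thm:fta}
  Each of the following is consistent with $\HAH$, with IZF and with UTT.
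  \begin{enumerate}
  \item There is no Cauchy complete field of reals $F$ such that every
    element of $F[i]$ has a square root.
  \item There is no Cauchy complete field of reals $F$ such that
    $y^3+x_1y+x_2$ has a root in $F$ for all $x_1,x_2\in F\cap[-1,1]$.
  \end{enumerate}
  In particular, these theories do not prove the fundamental theorem of
  algebra for the HoTT book reals.
\end{theorem}
\begin{proof}
  By Corollary~\ref{cor:negation}, it suffices to refute local solvability
  at the origin. For item~1, a continuous square root on a small circle
  around $0$ would have winding number $1/2$.

  For item~2, take a small $u>0$ and put $g(y)\coloneqq y^3-3u^2y$. A
  local solution gives a continuous $s$ on $[-3u^3,3u^3]$ with
  $g(s(c))=c$. Now $g(y)\le2u^3$ for $y\le2u$, so $s(3u^3)>2u$, and
  likewise $s(-3u^3)<-2u$. Thus the image of $s$ contains both $-u$ and
  $2u$. But $g$ is injective on that image, and $g(-u)=g(2u)$.
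\end{proof}

\begin{example}
  The cubics in item~2 are uniformly continuous on $[-2,2]$ and change
  sign there. They are locally nonconstant, because their third difference
  with step $h$ is $6h^3$. So in the exact intermediate value theorem
  of~\cite[Section~4.3]{booij:locators}, having a locator cannot be
  replaced by membership of $\RH$.
\end{example}

\begin{remark}
  Geuvers, Wiedijk and Zwanenburg~\cite{geuvers} derive the fundamental
  theorem of algebra from axioms for a Cauchy complete archimedean field.
  They work with setoids and untruncated connectives, so that every real
  carries a locator. By Theorem~\ref{thm:fta}, no such derivation exists
  for the truncated axioms.
\end{remark}

\section{Translating proofs}\label{sec:transfer}

The space $Z$ depends on classical properties of $\omega_1$, so it tells
us about validity in models and not about the existence of proofs. We now
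replace it by a site that can be handled constructively. Fix a term
$t(x,y)$ with $x=(x_1,\ldots,x_k)$ and $y=(y_1,\ldots,y_m)$. Let $\AC$ be
countable choice for natural numbers. We use $\AC$ in
Sections~\ref{sec:site} and~\ref{sec:extract}, and remove it in
Section~\ref{sec:remove}.

\subsection{A site of cubes}\label{sec:site}

We reason in $\HAH+\AC$. Fix an integer $N\ge1$ and put
$\Delta\coloneqq\{0,1\}^k$. Repeatedly halving a closed cube $J$ in all
directions gives closed subcubes $J_\rho$, indexed by finite words $\rho$
over $\Delta$. We write $()$ for the empty word. Let $Q_\sigma$ be the
cube with the same centre as $([-N,N]^k)_\sigma$ and twice its side. Then
$Q_{\sigma'}\subseteq Q_\sigma$ whenever $\sigma'$ extends $\sigma$.

An \emph{address} of a rational point $a\in Q_\sigma$ is a sequence in
$\Delta^\N$ such that $a\in(Q_\sigma)_\rho$ for each of its initial
segments $\rho$. Since the order on $\Q$ is decidable, any rational
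$a\in(Q_\sigma)_\rho$ has an address extending $\rho$.

\begin{definition}
  For each word $\sigma$, our category has the following objects
  \emph{over} $\sigma$, each with an associated cube:
  \[
    \cube(T_\sigma)=Q_\sigma,\qquad
    \cube(M_{\sigma,\rho})=(Q_\sigma)_\rho,\qquad
    \cube(P_{\sigma,a})=\{a\}.
  \]
  Here $\rho$ is a word and $a$ is a rational point of $Q_\sigma$. The
  arrows are:
  \begin{itemize}
  \item one arrow to $T_\sigma$ from each object over $\sigma$ or over an
    extension of $\sigma$;
  \item one arrow $M_{\sigma,\rho'}\to M_{\sigma,\rho}$ whenever $\rho'$
    equals or extends $\rho$;
  \item one arrow $P_{\sigma,a}\to M_{\sigma,\rho}$ for each address of
    $a$ extending $\rho$;
  \item the identity of $P_{\sigma,a}$.
  \end{itemize}
  Composition preserves addresses, and is otherwise uniquely determined.
\end{definition}

An arrow $X'\to X$ implies $\cube(X')\subseteq\cube(X)$. Different
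addresses of $a$ give different arrows to $M_{\sigma,()}$, which will make
reals Cauchy there. They give the same arrow to $T_\sigma$, which will
make solutions independent of addresses.

The \emph{children} of $T_\sigma$ are $M_{\sigma,()}$ and the
$T_{\sigma d}$ for $d\in\Delta$. The children of $M_{\sigma,\rho}$ are the
$M_{\sigma,\rho d}$, and $P_{\sigma,a}$ is its own only child. Let
$C_l(X)$ be the finite, inhabited family of descendants of $X$ in
generation $l$, with their arrows to $X$. The sides of their cubes are at
most $2^{1-l}$ times that of $\cube(X)$. A sieve \emph{covers} $X$ if it
contains some $C_l(X)$.

This is a Grothendieck topology. Indeed, by inspection each arrow
$h:X'\to X$ is an identity or factors through a child of $X$. By induction
on $l$, the composite of $h$ with any member of $C_l(X')$ factors through
a member of $C_l(X)$, which gives stability. Transitivity follows because
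the families $C_l(X)$ are finite. Let $\mathcal S$ be the topos of sheaves
on this site.

\begin{lemma}\label{lem:site:lc}
  The principle $\LC$ holds in $\mathcal S$.
\end{lemma}
\begin{proof}
  Let $y$ be a Dedekind real at stage $X$. For each $n$ there exist $l_n$
  and rationals $b^n_Y$, for $Y\in C_{l_n}(X)$, such that $Y$ forces
  $\abs{y-b^n_Y}<2^{-n}$. By $\AC$ we choose these for all $n$.

  Suppose $X$ is of type $M$ or $P$. No arrow to $X$ factors through two
  members of $C_{l_n}(X)$, since an address has just one initial segment
  of each length. So the $b^n_Y$ glue to a rational $q_n$ at stage $X$.
  The sequence $(q_n)$ shows that $y$ is Cauchy.

  Suppose $X=T_\sigma$. Then $C_{l_n}(X)$ consists of the objects
  $T_{\sigma\tau}$ with $\tau$ of length $l_n$, and of objects of type $M$
  over shorter words. Define $y_n$ to be $b^n_Y$ on each
  $Y=T_{\sigma\tau}$, and to be the restriction of $y$ on the remaining
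  members. This family is compatible, because the sieve generated by each
  such $T_{\sigma\tau}$ is disjoint from those generated by the other
  members. It glues to a real $y_n$ at stage $X$ with
  $\abs{y-y_n}\le2^{-n}$. By the previous paragraph, $y_n$ is Cauchy on
  each member of the cover, and hence at $X$.
\end{proof}

\subsection{Extracting local solutions}\label{sec:extract}

\begin{lemma}\label{lem:extract}
  Suppose $\HAH+\LC$ proves $E_t(\RD)$. Then $\HAH+\AC$ proves that for
  every $N$ there exists $l$ such that, for each $\sigma$ of length $l$,
  there exists a uniformly continuous $s:Q_\sigma\cap\Q^k\to\RD^m$ with
  $t(a,s(a))=0$ for all $a$.
\end{lemma}
\begin{proof}
  Sheaves on a site form a topos with natural numbers over any base topos
  with natural numbers. Applying soundness to the given derivation and
  using Lemma~\ref{lem:site:lc}, we prove in $\HAH+\AC$ that $E_t(\RD)$
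  holds in $\mathcal S$.

  Define a tuple $x$ in $\mathcal S$ by letting $X$ force $q<x_i$ if, for
  some $l$, this inequality holds throughout every cube of $C_l(X)$, and
  similarly for $x_i<r$. Each $x_i$ is a Dedekind cut. It is bounded and
  rounded because each $C_l(X)$ consists of finitely many closed cubes,
  disjoint because these are inhabited, and located because their sides
  tend to $0$. The only arrow into $P_{\sigma,a}$ is the identity, and its
  only cover is trivial. So reals at that stage are ordinary Dedekind
  reals, and there $x=a$.

  Now $T_{()}$ forces $\exists y.\,t(x,y)=0$. Hence for some $l$, each
  $T_\sigma$ with $\sigma$ of length $l$ carries a solution $y$. Let
  $s(a)$ be the restriction of $y$ along the unique arrow
  $P_{\sigma,a}\to T_\sigma$. Then $t(a,s(a))=0$.

  Let $\varepsilon>0$. There exist $j$ and rational tuples $b_\rho$, for
  $\rho$ of length $j$, such that $M_{\sigma,\rho}$ forces
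  $\abs{y-b_\rho}<\varepsilon$. If $a\in(Q_\sigma)_\rho$, then an address
  of $a$ factors $P_{\sigma,a}\to T_\sigma$ through $M_{\sigma,\rho}$, so
  $\abs{s(a)-b_\rho}<\varepsilon$. If $\abs{a-a'}$ is less than the side
  of these subcubes, then $a$ and $a'$ lie in subcubes that share a
  rational point. Therefore $\abs{s(a)-s(a')}<4\varepsilon$.
\end{proof}

\subsection{Conservativity}\label{sec:remove}

We use a standard consequence of number realizability for $\HAH$, which
validates $\AC$ and can be formalized in $\HAH$~\cite{troelstra,vanoosten}.
If $\HAH+\AC$ proves
$\fa{N:\N}\ex{g:\N\to\N}\fa{j:\N}\theta(N,g,j)$ with $\theta$ primitive
recursive, then so does $\HAH$. Indeed, a realizer computes from $N$ an
index of a suitable $g$, and $\Pi^0_1$ formulas are true when realized.

\begin{theorem}\label{thm:transfer}
  The following are equivalent for any term $t$:
  \begin{enumerate}
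  \item $\HAH+\LC$ proves $E_t(\RD)$.
  \item $\HAH$ proves $E_t(\RH)$.
  \item $\HAH$ proves $E_t(\RD)$.
  \item $\HAH$ proves that $E_t(F)$ holds for every Cauchy complete field
    of reals $F$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Item~4 implies items~2 and~3. Each of these implies item~1, since $\LC$
  gives $\RH=\RD$. So assume item~1.

  Reason first in $\HAH+\AC$, with $s$ as in Lemma~\ref{lem:extract}. Take
  a grid of mesh $h$ in $Q_\sigma$ and rational approximations $r_c$ to
  $s(c)$ at its points $c$. The tuple of terms
  \[
    \sum_c r_c\prod_{i=1}^k\max\bigl(0,\,1-\abs{x_i-c_i}/h\bigr)
  \]
  is as close to $s$ as we wish, uniformly, if the grid and the
  approximations are fine enough. Moreover $s$ is bounded, and $t$ is
  uniformly continuous on bounded sets. By $\AC$, for every $N$ there
  therefore exist $l$ and tuples of terms $g_{\sigma,n}$ such that
  \begin{equation}\label{eq:terms}
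    \abs{g_{\sigma,n}(a)-g_{\sigma,n+1}(a)}\le2^{-n-1}
    \quad\text{and}\quad
    \abs{t(a,g_{\sigma,n}(a))}\le2^{-n}
  \end{equation}
  for all $\sigma$ of length $l$, all $n$ and all rational
  $a\in Q_\sigma$. Terms are coded by numbers, and \eqref{eq:terms} is
  primitive recursive. So $\HAH$ alone proves this statement.

  Now reason in $\HAH$. Let $F$ be Cauchy complete and $x:F^k$. There
  exists $N$ with $x\in[-N,N]^k$; take $l$ and $g$ as above. The cubes
  $Q_\sigma$ overlap, so by locatedness there exists $\sigma$ of length
  $l$ with $x\in Q_\sigma$. By continuity, \eqref{eq:terms} holds with $x$
  in place of $a$. The tuples $g_{\sigma,n}(x)$ belong to $F^m$, so their
  limit $y$ does too, and $t(x,y)=0$.
\end{proof}

\section{Deciding existence statements}\label{sec:decision}

Classically, the sentences $E_t(\R)$ are decided by Tarski's algorithm. We
now ask whether one can decide which of them hold constructively.

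\subsection{Complete fields}

We use the following case of~\cite[Theorem~1.1(a)]{cadek}. There is a
fixed triangulation $Y$ of the $2$-sphere for which no algorithm decides,
given finite simplicial complexes $L\subseteq K$ and a simplicial map
$f:L\to Y$, whether $f$ extends to a continuous map $K\to Y$.

\begin{theorem}\label{thm:undecidable}
  No algorithm, given a polynomial $t$ with integer coefficients, accepts
  whenever $\HAH$ proves $E_t(\RD)$ and rejects whenever $t(x,y)=0$ is not
  locally solvable.

  Consequently, it is undecidable whether $E_t(\RD)$ is provable in
  $\HAH$, provable in IZF, provable in UTT, or valid in all Grothendieck
  toposes. The same holds for $E_t(\RH)$.
\end{theorem}
\begin{proof}
  The consequence follows from Theorems~\ref{thm:main}
  and~\ref{thm:transfer}: each of these properties is implied by
  provability of $E_t(\RD)$ in $\HAH$, and implies local solvability.

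  It suffices to prove the first claim for arbitrary terms. For we can
  replace an innermost $\max(u,v)$ by $(u+v+w^2)/2$, where $w$ is a new
  unknown subject to $w^4=(u-v)^2$. Constructively, this equation is
  equivalent to $w^2=\abs{u-v}$, which has the continuous solution
  $\sqrt{\abs{u-v}}$. Repeating this, summing the squares of the equations
  and clearing denominators changes neither provability for $\RD$ nor
  local solvability.

  By Steinitz's theorem, realize $Y$ as the boundary of a rational convex
  polytope around the origin in $\R^3$, scaled so that $\abs{y}\ge3$ on
  $Y$. Given $L\subseteq K$ and $f$, realize $K$ in the standard simplex
  of $\R^k$, with vertex set $\{1,\ldots,k\}$. We may assume that $L$ is
  nonempty. Let $C$ be the cone of nonnegative multiples of points of $K$.
  Let $\mu(x)$ be the maximum of $0$ and the numbers
  $\min_{i\in\sigma}x_i$, where $\sigma$ ranges over the nonempty sets of
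  vertices that are not simplices of $K$. Put
  \[
    r_i(x)\coloneqq\max(0,x_i-\mu(x)).
  \]
  The support $\{i\mid x_i>\mu(x)\}$ of $r(x)$ is empty or a simplex of
  $K$, and $\mu$ vanishes on $C$. So $r$ retracts $\R^k$ onto $C$. For
  $u\in C$, put
  \[
    n(u)\coloneqq\sum_i u_i,\qquad
    d(u)\coloneqq\min_{\tau\in L}\sum_{i\notin\tau}u_i,\qquad
    \bar f(u)\coloneqq\sum_{i\text{ a vertex of }L}u_if(i).
  \]
  On $K$, the function $d$ vanishes exactly on $L$, and there $\bar f=f$.
  With $u\coloneqq r(x)$ and unknowns $y\in\R^3$ and $c\in\R$, define
  \[
    t(x;y,c)\coloneqq
    \max\bigl(0,\;2n(u)-\abs{y},\;\abs{y-\bar f(u)}-n(u)-c\,d(u)\bigr).
  \]
  We show that $\HAH$ proves $E_t(\RD)$ if $f$ extends, and that $f$
  extends if the problem is locally solvable. An algorithm as in the
  statement would then decide extendability.

  Suppose $f$ extends to $H:K\to Y$. By the lattice form of the
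  Stone--Weierstrass theorem, there is a triple $G$ of expressions, built
  from rational linear forms by $\max$ and $\min$, with $\abs{G-H}<1$ on
  $K$. Then $\abs{G}\ge2$ on $K$. The subset of $K$ where
  $\abs{G-\bar f}\ge1$ is compact and misses $L$, so there is a rational
  $c$ with $\abs{G-\bar f}\le1+c\,d$ on $K$. By homogeneity,
  \[
    t\bigl(x;G(r(x)),c\bigr)=0\qquad\text{for all }x\in\R^k.
  \]
  This is a true identity of piecewise linear functions with rational
  coefficients. For rational $x$, it is proved in $\HAH$ by finitely many
  case distinctions and linear arithmetic. It extends to all $x:\RD^k$ by
  continuity. So $\HAH$ proves $E_t(\RD)$.

  Suppose instead that there is a continuous solution $y(x),c(x)$ near
  $0$. For small $\lambda>0$, put $H(u)\coloneqq y(\lambda u)/\lambda$ on
  $K$. Then $\abs{H}\ge2$ on $K$ and $\abs{H-f}\le1$ on $L$. The
  straight-line homotopy from $H|_L$ to $f$ avoids $0$. By the homotopy
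  extension property, $f$ extends to a map $K\to\R^3\setminus\{0\}$, and
  radial projection gives an extension $K\to Y$.
\end{proof}

\subsection{Reals with locators}

For $S\subseteq\R^k\times\R^m$, let $S'$ consist of those $(x,y)\in S$
such that, for every $\varepsilon>0$, all $x'$ sufficiently near $x$ admit
$y'$ with $(x',y')\in S$ and $\abs{y'-y}<\varepsilon$. This operation is
monotone. Put $S_0\coloneqq\{(x,y)\mid t(x,y)=0\}$ and
$S_{i+1}\coloneqq S_i'$. These sets are semialgebraic, with defining
formulas computable from $t$. Subrelations with $S'=S$ are a familiar tool
in computable analysis~\cite{brattka:hertling}.

\begin{lemma}\label{lem:stable}
  We have $S_{k+2}=S_{k+1}$.
\end{lemma}
\begin{proof}
  We find closed semialgebraic sets $\Sigma_i\subseteq\R^k$ of dimension
  at most $k-i$ outside which $S_i$ and $S_{i+1}$ have the same fibres.
  Then $\Sigma_{k+1}$ is empty. Start with $\Sigma_0=\R^k$.

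  By Hardt's theorem~\cite[Theorem~9.3.2]{bcr}, $\Sigma_i$ has a finite
  semialgebraic partition over each piece of which the projection of
  $S_{i+1}$ is a product projection. Let $\Sigma_{i+1}$ be the union of
  the boundaries of the pieces relative to $\Sigma_i$. It is closed and
  has smaller dimension, unless both sets are empty.

  Let $(x,y)\in S_{i+1}$ with $x\notin\Sigma_{i+1}$, and let $x'$ be near
  $x$. If $x'\notin\Sigma_i$, then since $(x,y)\in S_i'$ there is $y'$
  near $y$ with $(x',y')\in S_i$, and this pair lies in $S_{i+1}$. The
  case $x'\in\Sigma_i$ arises only when $x\in\Sigma_i$. Then $x$ and $x'$
  lie in the same piece, and the product structure supplies such a $y'$.
  So $(x,y)\in S_{i+2}$.
\end{proof}

\begin{theorem}\label{thm:decidable}
  The following are equivalent for any term $t$, and are decidable:
  \begin{enumerate}
  \item Every fibre of $S_{k+1}$ over $\R^k$ is nonempty.
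  \item In $\HAH$, and hence in UTT, we can construct a function taking
    $x:\RD^k$ with locators to $y:\RD^m$ with locators such that
    $t(x,y)=0$.
  \item $\HAH$ proves $E_t(\RC)$.
  \item $\HAH$ with countable choice proves $E_t(\RD)$.
  \item $E_t(\RD)$ holds in $\Sh(\N^\N)$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Item~1 is decided by Tarski's algorithm. Item~2 implies item~3, which
  implies item~4 because countable choice gives $\RC=\RD$. Item~4 implies
  item~5 by Lemma~\ref{lem:zerodim}.

  Assume item~5, and take a continuous open surjection $e:\N^\N\to\R^k$.
  Let $S$ consist of the pairs $(e(\nu),y(\nu))$, where $y$ is a
  continuous solution of $t(e,y)=0$ on an open set containing $\nu$. Its
  fibres are nonempty, and $S'=S$ because $e$ is open. By monotonicity
  $S\subseteq S_i$ for all $i$, which gives item~1.

  Assume item~1 and put $S\coloneqq S_{k+1}$, so that $S'=S$ by
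  Lemma~\ref{lem:stable}. Let $G(a,\delta,b,\varepsilon)$ say that every
  $x$ with $\abs{x-a}\le\delta$ admits $y$ with $(x,y)\in S$ and
  $\abs{y-b}<\varepsilon$. Two statements hold in $\R$.
  \begin{enumerate}
  \item[(a)] For every $a$ there is $\varepsilon$ with
    $G(a,1,0,\varepsilon)$.
  \item[(b)] If $G(a,\delta,b,\varepsilon)$ and $\eta>0$, there is
    $\gamma\in(0,\eta)$ such that every $a'$ with $\abs{a'-a}\le\delta$
    admits $b'$ with $\abs{b'-b}<\varepsilon$ and $G(a',\gamma,b',\eta)$.
  \end{enumerate}
  For (a), the sets of $x$ that admit some $y$ with $(x,y)\in S$ and
  $\abs{y}<\varepsilon$ form an increasing open cover of the compact ball
  around $a$. For (b), choose for each $x$ in the ball a point $y_x$ of
  its fibre with $\abs{y_x-b}<\varepsilon$, and a radius $\delta_x>0$ with
  $G(x,\delta_x,y_x,\eta)$. Finitely many of the open balls of radius
  $\delta_x/2$ cover, and we take $\gamma$ smaller than these radii and
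  than $\eta$.

  Constructively, the real algebraic numbers $\Alg$ form an enumerable
  real closed field with decidable order, and admit quantifier
  elimination~\cite{cohen,cohen:mahboubi}. So $\HAH$ proves (a), (b) and
  $S\subseteq S_0$ over $\Alg$, and all first-order predicates on $\Alg$
  are decidable. Witnesses can therefore be found by search, without
  choice~\cite[Section~3.5]{booij:locators}. Elements of $\Alg$ have
  locators.

  Given $x$ with locators, we construct $a_n,\delta_n,b_n,\varepsilon_n$
  over $\Alg$ with
  \[
    \abs{x-a_n}<\delta_n\qquad\text{and}\qquad
    G(a_n,\delta_n,b_n,\varepsilon_n).
  \]
  The locators and (a) give the first stage. At stage $n$, apply (b) with
  $\varepsilon_{n+1}\coloneqq\eta\coloneqq2^{-n}$ to find
  $\delta_{n+1}\coloneqq\gamma$. Search the rational approximations
  computed from the locators for an $a_{n+1}$ whose error bound is less
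  than $\gamma$ and which satisfies $\abs{a_{n+1}-a_n}\le\delta_n$. One
  exists because $\abs{x-a_n}<\delta_n$. Then (b) gives $b_{n+1}$ with
  $\abs{b_{n+1}-b_n}<\varepsilon_n$.

  The $b_n$ converge with a modulus, so their limit $y$ has locators. Each
  $t(a_n,-)$ has a zero within $\varepsilon_n$ of $b_n$, and $a_n\to x$.
  Hence $t(x,y)=0$, which gives item~2.
\end{proof}

\section{Closing remarks}

For the statements $E_t$, locators are a full substitute for countable
choice, and the statements they yield form a decidable set. Once we ask
for Cauchy completeness, only locally continuous solutions remain. This
loss occurs at the first step of the completion, since our models use only
limits of Cauchy reals. Thus working with locators, as
in~\cite{booij:locators}, cannot be avoided by a better choice of a
complete type of reals.

The equality $\RC=\RD$ is equivalent to the conjunction of $\LC$ and the
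Cauchy completeness of $\RC$. Neither part implies the other. In
$\Sh(\R)$, the Cauchy reals are complete and $\LC$ fails. In $\Sh(Z)$ we
have $\RH=\RD$ by $\LC$, but $\RC$ cannot be complete, since it solves the
square root problem and $\RD$ does not. This gives another proof of
Lubarsky's theorem.

Some restriction on the form of statements is needed in
Theorems~\ref{thm:main} and~\ref{thm:transfer}. If equality on $\RC$ is
decidable, then Cauchy reals have canonical locators, and so $\RH=\RC$.
The implication ``if $\RC$ has decidable equality, then so does $F$'' is
therefore provable for $F=\RH$, whereas it fails for $F=\RD$ in
$\Sh(\R)$. We do not know whether $\RH$ and $\RD$ have the same provable
first-order theory as ordered rings. We have also translated proofs only
in $\HAH$. Our unprovability and undecidability results apply to UTT, but
a version of Theorem~\ref{thm:transfer} for UTT would require carrying out
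Section~\ref{sec:transfer} with higher sheaves, which we have not done.

\begin{thebibliography}{99}

\bibitem{bcr}
J.~Bochnak, M.~Coste and M.-F.~Roy.
\emph{Real Algebraic Geometry}. Springer, 1998.

\bibitem{booij:locators}
A.~B.~Booij. Extensional constructive real analysis via locators.
arXiv:1805.06781, 2018.

\bibitem{booij:hott}
A.~B.~Booij. The HoTT book reals coincide with the Euclidean reals.
arXiv:1706.05956.

\bibitem{brattka:hertling}
V.~Brattka and P.~Hertling. Continuity and computability of relations.
Informatik Berichte 164, FernUniversit\"at Hagen, 1994.

\bibitem{cadek}
M.~\v{C}adek, M.~Kr\v{c}\'al, J.~Matou\v{s}ek, L.~Vok\v{r}\'{\i}nek and
U.~Wagner. Extendability of continuous maps is undecidable.
\emph{Discrete Comput.\ Geom.}, 51:24--66, 2014.

\bibitem{cohen}
C.~Cohen. Construction of real algebraic numbers in Coq.
In \emph{Interactive Theorem Proving}, LNCS 7406. Springer, 2012.

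\bibitem{cohen:mahboubi}
C.~Cohen and A.~Mahboubi. Formal proofs in real algebraic geometry: from
ordered fields to quantifier elimination.
\emph{Log.\ Methods Comput.\ Sci.}, 8(1:02), 2012.

\bibitem{dowker}
C.~H.~Dowker. Local dimension of normal spaces.
\emph{Quart.\ J.\ Math.}, 6:101--120, 1955.

\bibitem{engelking}
R.~Engelking. \emph{General Topology}. Heldermann, 1989.

\bibitem{escardo:simpson}
M.~H.~Escard\'o and A.~K.~Simpson. A universal characterization of the
closed Euclidean interval. In \emph{Logic in Computer Science}. IEEE, 2001.

\bibitem{fourman:hyland}
M.~P.~Fourman and J.~M.~E.~Hyland. Sheaf models for analysis.
In \emph{Applications of Sheaves}, LNM 753. Springer, 1979.

\bibitem{geuvers}
H.~Geuvers, F.~Wiedijk and J.~Zwanenburg. A constructive proof of the
fundamental theorem of algebra without using the rationals.
In \emph{Types for Proofs and Programs}, LNCS 2277. Springer, 2002.

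\bibitem{grayson}
R.~J.~Grayson. Heyting-valued models for intuitionistic set theory.
In \emph{Applications of Sheaves}, LNM 753. Springer, 1979.

\bibitem{heckmann}
R.~Heckmann. Spatiality of countably presentable locales (proved with the
Baire category theorem).
\emph{Math.\ Structures Comput.\ Sci.}, 25:1607--1625, 2015.

\bibitem{johnstone}
P.~T.~Johnstone. \emph{Sketches of an Elephant}.
Oxford University Press, 2002.

\bibitem{lombardi:mahboubi}
H.~Lombardi and A.~Mahboubi. Geometric theories for real number algebra
without sign test or dependent choice axiom. arXiv:2408.10290, 2024.

\bibitem{lubarsky}
R.~S.~Lubarsky. On the Cauchy completeness of the constructive Cauchy
reals. \emph{Electron.\ Notes Theor.\ Comput.\ Sci.}, 167:225--254, 2007.

\bibitem{vanoosten}
J.~van Oosten. \emph{Realizability: An Introduction to its Categorical
Side}. Elsevier, 2008.

\bibitem{richman}
F.~Richman. The fundamental theorem of algebra: a constructive development
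without choice. \emph{Pacific J.\ Math.}, 196:213--230, 2000.

\bibitem{ruitenburg}
W.~Ruitenburg. Constructing roots of polynomials over the complex numbers.
In \emph{Computational Aspects of Lie Group Representations and Related
Topics}, CWI Tract 84, 1991.

\bibitem{scowcroft}
P.~Scowcroft. A transfer theorem in constructive real algebra.
\emph{Ann.\ Pure Appl.\ Logic}, 40:29--87, 1988.

\bibitem{shulman}
M.~Shulman. All $(\infty,1)$-toposes have strict univalent universes.
arXiv:1904.07004, 2019.

\bibitem{troelstra}
A.~S.~Troelstra. Realizability. In \emph{Handbook of Proof Theory}.
Elsevier, 1998.

\bibitem{hottbook}
The Univalent Foundations Program. \emph{Homotopy Type Theory: Univalent
Foundations of Mathematics}. Institute for Advanced Study, 2013.

\end{thebibliography}
\end{document}
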